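\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\BZ{\mathbb Z}
\def\Zq{\BZ[q^{\pm1}]}
\def\cS{\mathscr S}
\def\cB{\mathcal B}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\bP{\mathbf P}
\def\wt{\widetilde}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rigidity of positive bases]{Rigidity of positive bases of Kauffman bracket skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Mathematics Classification:} Primary 57K31. Secondary 57K20.\\
{\em Key words and phrases: Kauffman bracket skein algebra, positive basis, Chebyshev polynomials.}}

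\begin{abstract}
We show that a positive basis of the skein algebra of a non-planar surface expands positively in the Chebyshev basis as soon as it contains $1$ and the simple closed curves, or is invariant under the mapping class group. The basis is not assumed to come from polynomials, or to be triangular. At generic $q$ we determine all such bases. We also show that the statement is false for arbitrary positive bases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positive bases of skein algebras}
Let $R_0$ be either $\Zq$, or $\BZ$ with $q=1$. Let $\Sigma$ be a connected oriented surface of genus $g$ with $p$ punctures, where $g\ge1$ or $p\ge4$, and let $\cS$ be its Kauffman bracket skein algebra over $R_0$. The loops $u_1,\dots,u_p$ around the punctures are central. We treat them as scalars and put $R=R_0[u_1,\dots,u_p]$. A {\em curve} is an isotopy class of simple closed curves which are neither trivial nor peripheral. A {\em multicurve} is a product $\mu=\prod_iC_i^{n_i}$ of distinct, pairwise disjoint curves, possibly empty. The multicurves form an $R$-basis of $\cS$. We write $\nu\le\mu$ if $\nu$ is obtained from $\mu$ by lowering multiplicities.

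Fix a positive part $R_+\subset R$, see Section \ref{sec:ring}. For a closed surface we take $R_+=\BZ_+[q^{\pm1}]$ or $R_+=\BZ_+$, where $\BZ_+$ is the set of non-negative integers. An $R$-basis of $\cS$ is {\em positive} if its structure constants lie in $R_+$. This property survives {\em rescaling}, by which we mean multiplying basis elements by powers of $q$.

A sequence of polynomials $(P_n(t))_{n\ge0}$ is {\em normalized} if $P_n$ is monic of degree $n$. A family $\bP=(P^C)$ of normalized sequences, one for each curve $C$, defines a basis
$$\cB_\bP=\Big\{\prod_iP^{C_i}_{n_i}(C_i)\Big\}.$$
The main examples come from the Chebyshev polynomials, given by $T_0=1$ and
$$T_n(z+z^{-1})=z^n+z^{-n}\quad(n\ge1),\qquad S_n(z+z^{-1})=z^n+z^{n-2}+\dots+z^{-n}\quad(n\ge0).$$
They give the {\em bracelets} $T_\mu=\prod T_{n_i}(C_i)$ and the {\em bands} $S_\mu=\prod S_{n_i}(C_i)$.

Following a conjecture of Fock and Goncharov \cite{FoG}, D. Thurston \cite{Th} proved that the bracelets are positive at $q=1$ and conjectured that they are positive over $\Zq$. This is now known, by Frohman and Gelca \cite{FrG} for the closed torus, by Bousseau \cite{Bo} and Mandel and Qin \cite{MQ} for surfaces with boundary, and by Arthamonov, Sarafannikov and Solovyev \cite{ASS} in general. Queffelec \cite{Qu} proved that the bands are positive on every surface except the closed torus.

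In the converse direction, L\^e \cite{Le} showed that if one normalized sequence $(P_n)$, applied to all loops, gives a positive basis on a non-planar surface, then $P_1=t$ and each $P_n$ is a positive combination of the $T_k$. L\^e, Thurston and Yu \cite{LTY} extended this to planar surfaces. They also showed that each $S_n$ is a positive combination of the $P_k$, provided that $R_0=\Zq$ and the $P_n$ have integer coefficients, and that $P_n=T_n$ on the closed torus.

These bounds assume in advance that every basis element is a product of polynomials in disjoint curves. Our purpose is to remove this assumption. We keep only its part of degree at most one.

\begin{definition}
A basis $\cB$ of $\cS$ is {\em anchored} if $1\in\cB$ and, for every curve $C$, there is $a_C\in R$ with $C+a_C\in\cB$.
\end{definition}

Nothing is required of the remaining elements of $\cB$. A priori they may involve any multicurves, including multicurves which cross one another.

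\begin{theorem}\label{thm:lower}
Let $\cB$ be an anchored positive basis of $\cS$. After rescaling, $\cB=\{b_\mu\}$ is indexed by the multicurves, and
$$b_\mu=T_\mu+\sum_{\nu<\mu}c_{\mu\nu}T_\nu,\qquad c_{\mu\nu}\in R_+.$$
Moreover, $b_C=C$ for every non-separating curve $C$.
\end{theorem}

Every $\cB_\bP$ is anchored, so the main theorem of \cite{Le} is a special case. For a basis which is natural with respect to the surface, even the anchoring is automatic. Call $\cB$ {\em invariant} if every Dehn twist permutes its elements up to powers of $q$.

\begin{theorem}\label{thm:inv}
If $g\ge1$, every invariant positive basis of $\cS$ is anchored after rescaling.
\end{theorem}

\subsection{Classification}
At generic $q$ the lower bound can be sharpened to a complete list.

\begin{definition}
A normalized sequence $(P_n)$ in $\BZ[t]$ is {\em admissible} if each $P_n$ is a $\BZ_+$-linear combination of the $T_k$, and all $S_n$ and all products $P_mP_n$ are $\BZ_+$-linear combinations of the $P_k$.
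\end{definition}

The sequences $(T_n)$ and $(S_n)$ are admissible. So is the sequence of characters of simple $SL_2$-modules in any prime characteristic, because the three conditions then count weights, composition factors of Weyl modules, and composition factors of tensor products. When $R_0=\Zq$, we call $R_+$ {\em standard} if it is the $\BZ_+[q^{\pm1}]$-span of the products $\prod_iQ_{n_i}(u_i)$ for some admissible sequence $(Q_n)$. For a closed surface this is no restriction.

\begin{theorem}\label{thm:class}
{\rm(a)} Suppose $\Sigma$ is not the closed torus, $R_0=\Zq$, and $R_+$ is standard. Up to rescaling, the anchored positive bases of $\cS$ are exactly the bases $\cB_\bP$ in which every $P^C$ is admissible.

{\rm(b)} On the closed torus, for either $R_0$, the bracelets form the only anchored positive basis up to rescaling.
\end{theorem}

In (a), the sequences attached to different curves are independent of one another. A closed surface of genus $g$ has $\lfloor g/2\rfloor+1$ topological types of curves, so Theorems \ref{thm:inv} and \ref{thm:class} give the following.

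\begin{corollary}
Let $\Sigma$ be closed of genus $g\ge2$, and let $R_0=\Zq$. Up to rescaling, the positive bases of $\cS$ invariant under the mapping class group correspond bijectively to $(\lfloor g/2\rfloor+1)$-tuples of admissible sequences. Each element of such a basis is a sum of bracelets, and each band is a sum of elements of the basis.
\end{corollary}

One would like Theorem \ref{thm:lower} to hold for every positive basis, with no hypothesis at all. It does not.

\begin{theorem}\label{thm:wild}
Suppose $3g-3+p\ge2$ and $R=R_+-R_+$. Then $\cS$ has a positive basis which contains $1$, and which contains an element having both a positive and a negative integer among its bracelet coefficients.
\end{theorem}

\begin{remark}
We do not classify the anchored positive bases at $q=1$, except on the closed torus. Queffelec's theorem is used only to prove that the bases listed in Theorem \ref{thm:class}(a) are positive.
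\end{remark}

\begin{remark}
Mandel and Qin \cite{MQ} prove that, on marked surfaces, the bracelets are atomic, i.e.\ extremal among the elements with positive Laurent expansions. That is a different minimality property, and it relies on a cluster structure.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects facts about skein algebras. Theorems \ref{thm:lower}, \ref{thm:inv}, \ref{thm:class} and \ref{thm:wild} are proved in Sections \ref{sec:lower}, \ref{sec:inv}, \ref{sec:class} and \ref{sec:wild} respectively. The main new step is Proposition \ref{r.tame}, which shows that positivity forces triangularity.

\section{Skein algebras}\label{sec:prelim}

\subsection{Ground ring}\label{sec:ring}
As in \cite{Le}, a {\em positive part} is a subset $R_+\subset R$ which contains $q^{\pm1}$, is closed under addition and multiplication, and satisfies $R_+\cap(-R_+)=\{0\}$. A sum of elements of $R_+$ vanishes only if all of them do. The units of $R$ are the elements $\pm q^j$, and only those with the plus sign lie in $R_+$.

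\subsection{Degrees}
The algebra $\cS$ is spanned by framed links in $\Sigma\times[0,1]$, modulo the relation $L=qL_++q^{-1}L_-$ and the relation giving a trivial loop the value $-q^2-q^{-2}$. The product is stacking. For the basis of multicurves see \cite{PS}. A multicurve {\em occurs} in $x\in\cS$ if its coefficient in $x$ is non-zero. Let $V_\mu$ be the span of all $\nu\le\mu$. A {\em system} is a finite set $K$ of pairwise disjoint curves. It generates a polynomial subalgebra $R[K]\subset\cS$.

We write $i(\cdot,\cdot)$ for the geometric intersection number and $\tau_C$ for the Dehn twist along $C$. By \cite[Proposition 3.4]{FM}, for curves $C,\delta$ and a multicurve $\nu$,
\begin{equation}\label{eq.twist}
\big|\,i(\tau_C^N\nu,\delta)-|N|\,i(\nu,C)\,i(C,\delta)\,\big|\le i(\nu,\delta).
\end{equation}
For $x\in\cS$ let $\deg_\delta x$ be the maximum of $i(\nu,\delta)$ over the multicurves $\nu$ occurring in $x$. The next statement is essentially a theorem of March\'e and Simon.

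\begin{proposition}\label{r.val}
For every curve $\delta$ and all non-zero $x,y\in\cS$, one has $\deg_\delta(xy)=\deg_\delta x+\deg_\delta y$.
\end{proposition}

\begin{proof}
Resolving crossings does not create intersections with $\delta$, so $\le$ holds. Thus we may discard the terms of $x$ and $y$ of non-maximal degree. If $R_0=\Zq$, we may also divide $x$ and $y$ by powers of $q-1$ so that they do not vanish at $q=1$. It is therefore enough to treat $q=1$. A spin structure identifies the skein algebras at $q=1$ and $q=-1$, changing multicurves only by signs \cite{Ba}. For a closed surface of genus at least two and $q=-1$, the equality is proved in \cite{MS1}; see also \cite[Section 2.1]{MS2}.

If $p>0$, replace each puncture by a one-holed torus. This embeds $\cS$ in the skein algebra of a closed surface of genus at least two, and preserves $\deg_\delta$. On the closed torus, $\cS$ embeds in a quantum torus \cite{FrG}, which is a domain, and $\deg_\delta$ is the top degree for a $\BZ$-grading of it.
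\end{proof}

\subsection{Fractional twists and dual curves}
Suppose $k=i(C,\nu)>0$. In minimal position, $\nu$ crosses a collar of $C$ in $k$ arcs. Shifting the ends of these arcs by $j$ steps gives a multicurve $\rho_C^j\nu$ with $i(C,\rho_C^j\nu)=k$. The components of $\nu$ disjoint from $C$ are unchanged, and all other components of $\rho_C^j\nu$ meet $C$. Since $\rho_C^k\nu=\tau_C^{\pm1}\nu$, the $\rho^j_C\nu$ are pairwise distinct by \eqref{eq.twist}. With the appropriate direction of the shift, for $n\ge1$,
\begin{equation}\label{eq.frac}
T_n(C)\,\nu=q^{nk}\rho_C^n\nu+q^{-nk}\rho_C^{-n}\nu+(\text{terms with }\deg_C<k).
\end{equation}
Indeed, for $n=1$ every resolution except the two constant ones has a turnback in the collar, and the general case follows from the Chebyshev recursion. The same formula holds with the three multicurves replaced by the corresponding bands. See \cite[Proposition 3.1]{ASS} for details and earlier references.

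Two curves $C,\gamma$ are {\em dual} if $k=i(C,\gamma)$ equals $1$, or if $k=2$ and the two intersections have opposite signs. A regular neighborhood $F$ of $C\cup\gamma$ is then a one-holed torus or a four-holed sphere. Each $\gamma_j=\rho_C^j\gamma$ is a curve dual to $C$, and
\begin{equation}\label{eq.dual}
C\gamma_j=q^k\gamma_{j+1}+q^{-k}\gamma_{j-1}+c_j,\qquad
\gamma_jC=q^{-k}\gamma_{j+1}+q^{k}\gamma_{j-1}+c_j .
\end{equation}
If $k=1$, then $c_j=0$. If $k=2$, then $c_j$ is $\partial_1\partial_3+\partial_2\partial_4$ or $\partial_1\partial_4+\partial_2\partial_3$, according to the parity of $j$. Here $\partial_1,\partial_2$ are the boundary loops of $F$ on one side of $C$, and $\partial_3,\partial_4$ are those on the other side. Unless $\Sigma$ is the closed torus, each boundary loop of $F$ is a curve or one of the $u_i$.

If $K\cup\{C\}$ is a system and $C\notin K$, then $C$ has a dual disjoint from $K$. To see this, work in the component of $\Sigma\setminus K$ containing $C$. If $C$ does not separate it, take a curve meeting $C$ once. Otherwise join essential arcs on the two sides of $C$.

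\begin{lemma}\label{r.sub}
Fix a curve $C$. If $i(\nu,\delta)\le i(\mu,\delta)$ for all curves $\delta$ with $i(\delta,C)>0$, then $\nu\le\mu$.
\end{lemma}

\begin{proof}
Suppose $i(\delta,C)=0$, and choose $\delta'$ meeting both $\delta$ and $C$. The curves $\tau_\delta^N\delta'$ meet $C$. Applying the hypothesis to them and letting $N\to\infty$, we get $i(\nu,\delta)\le i(\mu,\delta)$ from \eqref{eq.twist}. So the inequality holds for all $\delta$. Taking for $\delta$ the components of $\mu$ shows that $\nu$ is disjoint from $\mu$. Now let $E$ be a component of $\nu$, and let $\delta$ be dual to $E$ and disjoint from the other components of $\mu\nu$. Then the multiplicity of $E$ in $\nu$ is at most its multiplicity in $\mu$.
\end{proof}

\subsection{Supports}
Let $\cB$ be a positive basis and $\cB_+$ its $R_+$-span. The {\em support} $\supp x\subset\cB$ is the set of basis elements with non-zero coefficient in $x$. A submodule is {\em based} if it is spanned by a subset of $\cB$, or equivalently if it contains the supports of its elements. Sums of based submodules are based. As there is no cancellation in $R_+$,
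\begin{equation}\label{eq.face}
\supp(by)\subset\supp(xy)\qquad\text{whenever }x,y\in\cB_+\text{ and }b\in\supp x.
\end{equation}

\section{Triangularity and Theorem \ref{thm:lower}}\label{sec:lower}

In this section $\cB$ is an anchored positive basis. Put $\wt C=C+a_C\in\cB$. For $\mu=\prod C_i^{n_i}$ put $\wt\mu=\prod\wt C_i^{\,n_i}\in\cB_+$. The elements $\wt\nu$ with $\nu\le\mu$ span $V_\mu$.

\subsection{Tame multicurves}
Call $\mu$ {\em tame} if $\supp\mu\subset V_\mu$, and let $\cT$ be the span of the tame multicurves. The empty multicurve and all curves are tame. Our tool for finding more is multiplication by a highly twisted curve, which makes any fixed finite set of terms negligible.

\begin{lemma}\label{r.twist}
Let $\mu$ be a multicurve, and let $C,\gamma$ be curves with $i(C,\gamma)>0$. Suppose there is a finitely generated submodule $W\subset\cS$ such that $\nu\cdot\tau_C^N\gamma\in\cT+W$ for all $\nu\le\mu$ and all $N\ge0$. Then $\mu$ is tame.
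\end{lemma}

\begin{proof}
Enlarge $W$ so that it contains $V_\mu$ and is spanned by a finite subset of $\cB$. Let $\nu\le\mu$ and $b\in\supp\wt\nu$. It is enough to show that $b\in V_\mu$.

Let $\delta$ be a curve meeting $C$. By \eqref{eq.twist} there is $N$ such that $\beta=\tau_C^N\gamma$ satisfies $i(\beta,\delta)\ge\deg_\delta w$ for all $w\in W$. Put $d=i(\mu,\delta)+i(\beta,\delta)$. By hypothesis
$$\wt\nu\,\wt\beta=x+w,\qquad x\in\cT,\quad w\in W.$$
The left side and $w$ have $\deg_\delta\le d$, hence so does $x$. Thus $x$ is a combination of tame multicurves of degree at most $d$, and every element of $\supp x$ has degree at most $d$. The same is true of $\supp w\subset W$. By \eqref{eq.face}, $\deg_\delta(b\wt\beta)\le d$. Proposition \ref{r.val} now gives $\deg_\delta b\le i(\mu,\delta)$. Since $\delta$ was any curve meeting $C$, Lemma \ref{r.sub} shows that $b\in V_\mu$.
\end{proof}

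\begin{lemma}\label{r.mult}
Let $\mu=\mu_0C^n$, where $C$ is not a component of $\mu_0$. Let $\gamma$ be dual to $C$ and disjoint from $\mu_0$. If $\nu\gamma_j$ is tame for all $\nu\le\mu_0$ and all $j\in\BZ$, then $\mu$ is tame.
\end{lemma}

\begin{proof}
By \eqref{eq.dual}, for $m\le n$ and $\nu\le\mu_0$, the product $\nu C^m\gamma_j$ is a combination of multicurves $\nu\gamma_i$ and of elements $\nu C^lc_i$ with $l<n$. There are finitely many of the latter, because $c_i$ depends only on the parity of $i$. Apply Lemma \ref{r.twist}.
\end{proof}

\begin{proposition}\label{r.tame}
Every multicurve is tame.
\end{proposition}

\begin{proof}
We use induction on the number $r$ of distinct components. The case $r=0$ is clear, and the case $r=1$ follows from Lemma \ref{r.mult}. Let $r\ge2$. Since $\Sigma$ is connected, we can choose a system $K$ of $r-2$ of the components such that the other two lie in the same component $X$ of $\Sigma\setminus K$. By a {\em pair} we mean two distinct disjoint curves in $X$, neither of which is peripheral in $X$. Below, $\nu$ denotes any multicurve with components in $K$.

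\smallskip\noindent
{\bf Claim.} For every pair $D_1,D_2$ and every $\nu$, the multicurve $\nu D_1D_2$ is tame.

\smallskip
The Claim finishes the induction. Indeed, apply Lemma \ref{r.mult} with $C=D_2$, using a dual disjoint from $K$ and $D_1$. This shows that $\nu D_1D_2^n$ is tame for every pair. A second application, with $C=D_1$, shows that $\nu D_1^mD_2^n$ is tame.

To prove the Claim, we choose a curve $\gamma\subset X$ dual to both $D_1$ and $D_2$.

{\em Case 1: one of the two curves, say $D_1$, does not separate $X$.} If $D_2$ does not separate $X$ either, take $\gamma$ meeting each $D_i$ once. Otherwise form $\gamma$ from two essential arcs on the two sides of $D_2$, one of which meets $D_1$ once.

{\em Case 2: both curves separate $X$.} Let $X_i$ be the side of $D_i$ not containing the other curve. Form $\gamma$ from an essential arc in $X_1$, an essential arc in $X_2$, and two parallel arcs running from $D_1$ to $D_2$. There are no bigons, so $\gamma$ is dual to both curves.

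In both cases, each curve $\gamma_j=\rho_{D_2}^j\gamma$ is dual to $D_1$, and meets it as many times as $\gamma$ does. We apply Lemma \ref{r.twist} with $C=D_2$. Let $W$ be spanned by the finitely many elements $\nu'D_1^ec_j$, where $\nu'\le\nu$, $e\in\{0,1\}$, and $c_j$ is as in \eqref{eq.dual} for $D_2$ and $\gamma$. Modulo $W$, the product $\nu'D_1^eD_2\gamma_j$ is a combination of $\nu'D_1^e\gamma_{j\pm1}$. The multicurves $\nu'\gamma_j$ have fewer than $r$ distinct components, so they are tame. It remains to prove that
\begin{equation}\label{eq.goal}
\nu'D_1\gamma_j\in\cT\qquad\text{for all }\nu'\le\nu\text{ and }j\in\BZ.
\end{equation}

Expand $D_1\gamma_j$ by \eqref{eq.dual}. The two terms which are single curves give multicurves with fewer than $r$ distinct components. In Case 1 there are no other terms, so the Claim holds in Case 1.

In Case 2 we use a second induction, on the positive integer $-\chi(X_1)$. The other terms have the form $\nu'\partial\partial'$, with $\partial\subset X_1$ and $\partial'\subset X\setminus X_1$. If $\partial,\partial'$ is not a pair, such a term is a scalar multiple of a multicurve with fewer than $r$ distinct components. If it is a pair and one of its curves does not separate $X$, the term is tame by Case 1.

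Suppose finally that $\partial,\partial'$ is a pair and both curves separate $X$. The curves $D_1$ and $\partial$ are boundary loops of a pair of pants in $X_1$, whose third boundary loop does not bound a disk. The side $X_1'$ of $\partial$ not containing $\partial'$ lies in $X_1$, outside this pair of pants. Hence $-\chi(X_1')<-\chi(X_1)$, and $\nu'\partial\partial'$ is tame by the second induction. This proves \eqref{eq.goal} and the Claim.
\end{proof}

\begin{corollary}\label{r.triang}
After rescaling, $\cB=\{b_\mu\}$, where $b_\mu\in\mu+\sum_{\nu<\mu}R\nu$. If $b_\mu\in\supp x$, then $\mu\le\lambda$ for some multicurve $\lambda$ occurring in $x$.
\end{corollary}

\begin{proof}
By Proposition \ref{r.tame} every $V_\mu$ is based. The quotient of $V_\mu$ by the based submodule $\sum_{\nu<\mu}V_\nu$ is free of rank one. So exactly one element $b_\mu\in\cB$ lies in the first module and not in the second, and the coefficient $\epsilon$ of $\mu$ in $b_\mu$ is a unit. The coefficient of $b_\mu$ in $\wt\mu\in\cB_+$ is $\epsilon^{-1}$, so $\epsilon$ is a power of $q$. The $b_\mu$ span $\cS$, hence they exhaust $\cB$. The last statement holds because $V_\lambda$ has basis $\{b_\mu\mid\mu\le\lambda\}$.
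\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
We now read off Chebyshev coefficients by multiplying with a dual curve. This is L\^e's argument \cite{Le}, carried out in the presence of other components.

\begin{lemma}\label{r.extract}
Let $K\cup\{C\}$ be a system with $C\notin K$, and let $\gamma$ be dual to $C$ and disjoint from $K$. Suppose $x=\sum_nf_nT_n(C)\in\cB_+$ with $f_n\in R[K]$. Then for each $n\ge0$ there is $h\in R[K]$ such that $f_n\gamma+h$ is an $R_+$-linear combination of elements $b_{\nu\gamma}$, where $\nu$ has components in $K$.
\end{lemma}

\begin{proof}
Put $\beta=\rho_C^{-n}\gamma$ and $k=i(C,\gamma)$. By \eqref{eq.frac},
$$x\wt\beta=\sum_{j\in\BZ}q^{jk}f_{|j|}\,\rho_C^j\beta+(\text{terms with }\deg_C<k).$$
The multicurves having $\gamma$ as a component contribute exactly $q^{nk}f_n\gamma$. Expand $x\wt\beta\in\cB_+$ in the basis $\cB$, and let $x'$ be the sum of the terms $b_\mu$ for which $\gamma$ is a component of $\mu$. By Corollary \ref{r.triang}, each such $\mu$ has the form $\nu\gamma$ with $\nu\in R[K]$, and the other terms do not involve $\gamma$. Hence $x'\in q^{nk}f_n\gamma+R[K]$.
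\end{proof}

Let $C_1,\dots,C_r$ be the components of $\mu$, and let $c$ be the coefficient of $\prod T_{n_i}(C_i)$ in $b_\mu$, where $n_i\ge0$. Starting with $x=b_\mu$, apply Lemma \ref{r.extract} $r$ times. At step $i$ take $C=C_i$ and $n=n_i$, and choose a dual $\beta_i$ of $C_i$ disjoint from $K=\{\beta_1,\dots,\beta_{i-1},C_{i+1},\dots,C_r\}$. We end with an element of $\cB_+$ in which the multicurves $\ge\lambda=\beta_1\cdots\beta_r$ contribute exactly $c\lambda$. By Corollary \ref{r.triang}, $c$ is the coefficient of $b_\lambda$ in this element. Thus $c\in R_+$. In particular $a_C\in R_+$ for every curve $C$.

Finally, let $C$ be non-separating. Then $C=\rho_D\gamma$ for some curves $D,\gamma$ meeting once. Put $C'=\rho_D^{-1}\gamma$. By \eqref{eq.dual}, the coefficient of $1\in\cB$ in $\wt D\wt\gamma$ is $-(qa_C+q^{-1}a_{C'}+a_Da_\gamma)$. It lies in $R_+$, so $a_C=0$. \qed

\section{Invariant bases}\label{sec:inv}

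In this section we prove Theorem \ref{thm:inv}. Let $g\ge1$, and let $\cB$ be an invariant positive basis.

\begin{lemma}\label{r.local}
For every system $K$, the submodule $R[K]$ is based.
\end{lemma}

\begin{proof}
Let $x\in R[K]$ and $b\in\supp x$, and let $\nu$ occur in $b$. Let $\delta$ be a curve with $i(\delta,C)=0$ for all $C\in K$. The twist $\tau_\delta$ fixes $x$, so it permutes the finite set $\supp x$ up to scalars. Some power of $\tau_\delta$ therefore fixes $b$ up to a scalar, and a further power fixes $\nu$. By \eqref{eq.twist}, $i(\nu,\delta)=0$. Taking $\delta\in K$, we see that $\nu$ is disjoint from $K$. A component of $\nu$ not in $K$ would have a dual $\delta$ disjoint from $K$, which is impossible.
\end{proof}

Taking $K=\emptyset$, we find that $\cB$ contains a unit $\epsilon\in R$. The product $\epsilon\cdot\epsilon$ shows that $\epsilon\in R_+$, so after rescaling $1\in\cB$. Let $Y_C$ be the span of the multicurves not having $C$ as a component, and $Z_C$ the span of the multicurves disjoint from $C$. Both are sums of submodules $R[K]$, so both are based.

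Every separating curve $C$ can be written as
\begin{equation}\label{eq.sep}
C=\rho_D\gamma,\qquad\text{with $D$ and $\gamma$ dual and non-separating.}
\end{equation}
Indeed, one side of $C$ has positive genus, so $C$ has a non-separating dual $D$. The curve $\gamma=\rho_D^{-1}C$ is homologous to $D$ modulo $2$ once the punctures are filled in, so it is non-separating too.

\begin{lemma}\label{r.linear}
For every curve $C$ there is an element $x_C=\alpha C+\alpha'\in\cB_+$ with $\alpha,\alpha'\in R$ and $\alpha\ne0$.
\end{lemma}

\begin{proof}
It is enough to find $x\in\cB_+\cap(\alpha C+Y_C)$ with $\alpha\neq0$. For then $\supp x\subset R[C]\cup Y_C$. As $R[C]\cap Y_C=R$, the terms of $x$ lying in $R[C]$ add up to an element of the required form.

Take curves $D,\gamma$ meeting once. By Lemma \ref{r.local}, $\cB$ contains an element $f=\sum f_nT_n(D)$ with $f_1\ne0$. It also contains a polynomial $h$ in $\gamma$ of some degree $m\ge1$, with leading coefficient $h_m$. By \eqref{eq.frac},
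$$fh=h_m\sum_{j\in\BZ}q^{jm}f_{|j|}\,\rho_D^j(\gamma^m)+(\text{terms with }\deg_D<m).$$
The multicurve $C=\rho_D(\gamma^m)$ is a single non-separating curve, of type $(1,m)$ in the one-holed torus around $D\cup\gamma$. Since $i(C,D)=m$, we have $fh\in q^mf_1h_mC+Y_C$. So $x_C$ exists. The group generated by Dehn twists is transitive on non-separating curves, so $x_C$ exists for all of them. If $C$ is separating, write it as in \eqref{eq.sep}. By \eqref{eq.dual} we can take $x=x_Dx_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $C$ be a curve with a dual $\gamma$, and let $b\in\supp x_C$. By Lemma \ref{r.local}, $b$ is a polynomial in $C$, say of degree $n$. By \eqref{eq.dual}, $x_Cx_\gamma$ lies in the based submodule
$$R[\gamma_{-1}]+R[\gamma_0]+R[\gamma_1]+Z_C.$$
By \eqref{eq.face}, so does $bx_\gamma$. But $\gamma_n$ occurs in $bx_\gamma$, so $n\le1$. Hence $\{1\}\cup\supp x_C$ spans a rank two direct summand of $\cS$ contained in $R+RC$, which must equal $R+RC$. After rescaling, $\cB$ therefore contains an element $\epsilon_C(C+a_C)$ with $\epsilon_C=\pm1$.

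Suppose $C=\rho_D\gamma$, where $D,\gamma$ are dual and $k=i(D,\gamma)$. Since $Y_C$ is based, the coefficient of $\epsilon_C(C+a_C)$ in the product of $\epsilon_D(D+a_D)$ and $\epsilon_\gamma(\gamma+a_\gamma)$ is $\epsilon_C\epsilon_D\epsilon_\gamma q^k$. Thus $\epsilon_C\epsilon_D\epsilon_\gamma=1$. By invariance all non-separating curves have the same sign, and the case $k=1$ shows that this sign is $+1$. By \eqref{eq.sep}, separating curves have sign $+1$ as well.
\end{proof}

\section{Classification}\label{sec:class}

\subsection{The closed torus}
We first prove Theorem \ref{thm:class}(b), adapting the argument of \cite{LTY}. The bracelets are positive by the product-to-sum formula \cite{FrG}. Conversely, let $\cB=\{b_\mu\}$ be as in Theorem \ref{thm:lower}. All curves are non-separating, so they belong to $\cB$. Choose coordinates in which $C=(1,0)$. The product-to-sum formula gives, for $n\ge1$,
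$$(n,1)\cdot(0,1)=q^{n}T_{(n,2)}+q^{-n}T_n(C).$$
The coefficient of $b_{C^n}$ in this product is $q^{-n}$. Subtracting $q^{-n}b_{C^n}$ leaves an element of $\cB_+$, whose bracelet coefficients lie in $R_+$. Hence $-c_{C^n,\nu}\in R_+$ for all $\nu<C^n$, and so $b_{C^n}=T_n(C)$. Every multicurve on the torus is a power of a curve, so (b) is proved.

For the rest of this section $\Sigma$ is not the closed torus, $R_0=\Zq$, and $R_+$ is standard. Put $\Lambda=\BZ[u_1,\dots,u_p]$. Then $R_+$ is the $\BZ_+[q^{\pm1}]$-span of a $\BZ$-basis of $\Lambda$ containing $1$. Consequently, if a sum of elements of $R_+$ lies in $\Lambda$, or in $\BZ$, then so does each summand.

\subsection{Integrality}
Let $\cB=\{b_\mu\}$ be an anchored positive basis, rescaled as in Theorem \ref{thm:lower}.

\begin{lemma}\label{r.int}
Every curve belongs to $\cB$, and all $c_{\mu\nu}$ are integers. If $C$ has multiplicity one in $\mu$, then it has multiplicity one in every multicurve occurring in $b_\mu$.
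\end{lemma}

\begin{proof}
Write a given curve as $C=\rho_D\gamma$ with $D,\gamma$ dual. Put $C'=\rho_D^{-1}\gamma$ and $k=i(D,\gamma)$. By \eqref{eq.dual},
$$\wt D\wt\gamma=q^k\wt C+q^{-k}\wt C'+a_\gamma\wt D+a_D\wt\gamma+y,\qquad y=c_0-q^ka_C-q^{-k}a_{C'}-a_Da_\gamma .$$
The support of $y$ involves none of $C,C',D,\gamma$, so $y\in\cB_+$. By Theorem \ref{thm:lower}, the coefficient of $1$ in the bracelet expansion of $y$ lies in $R_+$. The corresponding coefficient of $c_0$ lies in $\Lambda$, and it is the sum of $q^ka_C$ and other elements of $R_+$. So $q^ka_C\in\Lambda$. The product $\wt\gamma\wt D$ gives in the same way $q^{-k}a_C\in\Lambda$. Hence $a_C=0$.

It follows that $\mu\in\cB_+$, and so $\mu-b_\mu\in\cB_+$. By Theorem \ref{thm:lower}, the coefficient of $T_\nu$ in $\mu$, which is an integer, is the sum of $c_{\mu\nu}$ and an element of $R_+$. Thus $c_{\mu\nu}$ is an integer, and it vanishes whenever that coefficient does. This gives the last statement as well.
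\end{proof}

Since each $b_\mu$ is an integer combination of multicurves, we can separate the powers of $q$:
\begin{equation}\label{eq.sepq}
\text{if }\sum_jq^jx_j\in\cB_+\text{ and each $x_j$ is a $\Lambda$-combination of multicurves, then each }x_j\in\cB_+.
\end{equation}

\subsection{The upper bound and the product form}
Fix a system $K\cup\{C\}$ with $C\notin K$. Let $\nu$ range over the multicurves with components in $K$. By Lemma \ref{r.int}, $b_{\nu C}=f_\nu C$ with $f_\nu\in\BZ[K]$. The $f_\nu$ form a $\BZ$-basis of $\BZ[K]$, and
$$L=\{f\in\BZ[K]\mid fC\in\cB_+\}$$
is their $\BZ_+$-span. In particular, if a sum of elements of $L$ is a multiple of $f_\nu$, then so is each summand. Also $\cB_+\cap\BZ[K]\subset L$, because $C\in\cB$.

\begin{lemma}\label{r.L}
{\rm(a)} If $\sum_nf_nT_n(C)\in\cB_+$ with $f_n\in\BZ[K]$, then every $f_n$ lies in $L$.

{\rm(b)} If $f\in L$ and $n\ge1$, then $fS_n(C)\in\cB_+$.

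{\rm(c)} One has $f_\nu=b_\nu$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{r.int}, the element $h$ in Lemma \ref{r.extract} is now zero. So $f_n\gamma\in\cB_+$ for every dual $\gamma$ of $C$ disjoint from $K$. Applying this again with $C$ and $\gamma$ exchanged, we get $f_nC\in\cB_+$.

(b) Let $\gamma$ be dual to $C$ and disjoint from $K$, put $k=i(C,\gamma)$, and let $F$ be a regular neighborhood of $C\cup\gamma$. We use the computation of \cite[Sections 5.2 and 5.3]{LTY}. In coordinates on $F$ with $C=(1,0)$, the curves $\alpha=(n,1)$ and $\beta=(0,1)$ are dual to $C$, and
$$\alpha\beta=q^{-nk}S_n(C)+\sum_{j>-nk}q^jz_j,$$
where each $z_j$ is an integer combination of multicurves of $F$ multiplied by boundary loops of $F$. No boundary loop of $F$ is trivial in $\Sigma$, so each $fz_j$ is a $\Lambda$-combination of multicurves of $\Sigma$. By the proof of (a), $f\alpha\in\cB_+$. Hence $f\alpha\beta\in\cB_+$, and \eqref{eq.sepq} gives $fS_n(C)\in\cB_+$.

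(c) Put $f=f_\nu$. By (b),
$$fT_2(C)+f=fS_2(C)=b_{\nu C^2}+y,\qquad y\in\cB_+.$$
By (a), the coefficients of each $T_n(C)$ in $b_{\nu C^2}$ and in $y$ lie in $L$. The coefficient of $T_2(C)$ in $b_{\nu C^2}$ is non-zero. Therefore $b_{\nu C^2}=fT_2(C)+ef$ with $e\in\{0,1\}$. Now
$$b_{\nu C^2}+(2-e)f=(fC)\cdot C\in\cB_+,$$
and $b_{\nu C^2}\notin\supp f$. So $f\in\cB_+$, and then $f-b_\nu\in\cB_+$. Thus $f_\nu=b_\nu+(f-b_\nu)$ is a sum of two elements of $L$, of which the first is non-zero. It follows that $f_\nu=b_\nu$.
\end{proof}

Define $P^C_n\in\BZ[t]$ by $b_{C^n}=P^C_n(C)$. The sequence $P^C$ is admissible: the three conditions follow from Theorem \ref{thm:lower}, from Lemma \ref{r.L}(b) with $f=1$, and from the positivity of $\cB$.

It remains to see that $\cB=\cB_\bP$. We have $b_\nu P^C_n(C)=b_{\nu C^n}+y$ with $y\in\cB_+$. On the left, the coefficient of each $T_m(C)$ is a multiple of $b_\nu=f_\nu$. By Lemma \ref{r.L}(a), the same is true of $b_{\nu C^n}$. So $b_{\nu C^n}=b_\nu\,Q(C)$ for a monic polynomial $Q$, which may depend on $\nu$. Now let $\mu=\prod_{i=1}^rC_i^{n_i}$ with $r\ge2$. Apply this with $C=C_1$ and with $C=C_2$. By induction on $r$,
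$$b_\mu=Q(C_1)\prod_{i\ne1}P^{C_i}_{n_i}(C_i)=Q'(C_2)\prod_{i\ne2}P^{C_i}_{n_i}(C_i)$$
with $Q,Q'$ monic. Comparing the leading coefficients in $C_2$ gives $Q=P^{C_1}_{n_1}$. This proves one direction of Theorem \ref{thm:class}(a).

\subsection{Admissible families give positive bases}
Let $\cN$ be the $R_+$-span of the bands. Queffelec's theorem \cite[Theorem 4.7]{Qu} says that, on a surface other than the closed torus, the band basis over $\Zq$ is positive; see \cite[proof of Corollary B]{ASS} for the passage to the Kauffman bracket conventions. Since all $S_n(u_i)$ lie in $R_+$, this gives $\cN\cdot\cN\subset\cN$. Reflection of $[0,1]$ reverses products, inverts $q$, and preserves $\cN$.

We use the following identity, which is the recursion of \cite[Proposition 3.2]{ASS}. Given any elements $y_j\in\cS$, $j\in\BZ$, put $d_j=Cy_j-y_{j+1}-y_{j-1}$. Then for $n\ge1$,
\begin{equation}\label{eq.rec}
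T_n(C)\,y_0=y_n+y_{-n}+\sum_{|j|<n}S_{n-1-|j|}(C)\,d_j.
\end{equation}
To check it, collect the coefficient of each $y_j$, using $tS_m=S_{m+1}+S_{m-1}$ and $T_n=S_n-S_{n-2}$, where $S_{-1}=0$.

\begin{lemma}\label{r.cross}
{\rm(a)} If $i(C,\nu)>0$, then $T_n(C)S_\nu$ and $S_\nu T_n(C)$ lie in $\cN$ for all $n\ge0$.

{\rm(b)} If $i(C,D)>0$, the sequences $P,P'$ are admissible, and $m\ge1$, then
$$P_n(C)P'_m(D)\in\cN+\sum_l\BZ_+P'_l(D).$$
\end{lemma}

\begin{proof}
(a) Put $k=i(C,\nu)$ and $y_j=q^{jk}S_{\rho_C^j\nu}$. By the band version of \eqref{eq.frac}, $d_j$ is the part of the band expansion of $Cy_j\in\cN$ having $\deg_C<k$. So $d_j\in\cN$, and \eqref{eq.rec} gives $T_n(C)S_\nu\in\cN$. The other product is obtained by reflection.

(b) Take $\nu=D^m$ and the same $y_j$ for $j\ne0$, but put $y_0=P'_m(D)$. By (a) with $D$ in place of $C$, we have $Cy_0\in\cN$. As $y_0$ differs from $S_\nu$ by terms with $\deg_C<k$, we again get $d_0\in\cN$. The elements $d_j$ with $|j|\ge2$ are unchanged, and $d_{\pm1}$ increase by $z=S_m(D)-P'_m(D)$. By admissibility, $z$ is a $\BZ_+$-combination of the $P_l'(D)$, hence also of the $T_l(D)$. By \eqref{eq.rec},
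$$T_a(C)P'_m(D)\in\cN+2S_{a-2}(C)\,z\qquad(a\ge1).$$
The last term is $0$ for $a=1$, is $2z$ for $a=2$, and lies in $\cN$ for $a\ge3$ by (a). For $a=0$ the product is $P'_m(D)$ itself. Since $P_n$ is a $\BZ_+$-combination of the $T_a$, (b) follows.
\end{proof}

Suppose now that every $P^C$ is admissible. Consider products
$$E=x_1\cdots x_s\,S_\nu\,x'_1\cdots x'_{s'},\qquad x_i=P^{C_i}_{n_i}(C_i),\quad x'_j=P^{D_j}_{m_j}(D_j),$$
where $\{C_i\}$ and $\{D_j\}$ are systems. Factors equal to $1$ are omitted. We show by induction on $s+s'$ that $E$ is an $R_+$-combination of elements of $\cB_\bP$. The case $\nu=\emptyset$ is the positivity of $\cB_\bP$.

If $\nu$ meets some $C_i$, move $x_i$ next to $S_\nu$. Then $x_iS_\nu\in\cN$ by Lemma \ref{r.cross}(a), and the induction hypothesis applies. The same works if $\nu$ meets some $D_j$. Otherwise $S_\nu$ commutes with all the factors. If some $C_i$ meets some $D_j$, move $x_i$ next to $x'_j$. By Lemma \ref{r.cross}(b) and $\cN\cdot\cN\subset\cN$, the element $E$ is an $R_+$-combination of products with fewer factors. In the remaining case, all the curves involved belong to one system. Then $E$ is a product, over the curves $C$ of this system, of polynomials in $C$. By admissibility each of these is a $\BZ_+$-combination of the $P^C_l(C)$. This completes the proof of Theorem \ref{thm:class}. \qed

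\section{Positive bases which are not anchored}\label{sec:wild}

We prove Theorem \ref{thm:wild}. The idea is to filter $\cS$ so that products of basis elements have a single leading term, and to subtract so much from that term that all the lower coefficients become positive.

\subsection{A filtration}
Choose finitely many curves $\delta_j$ filling $\Sigma$, and put $\ell(\mu)=\sum_ji(\mu,\delta_j)$. This is positive on non-empty multicurves, and only finitely many multicurves have a given value of $\ell$. Every $\kappa$ occurring in $\lambda\mu$ satisfies $\ell(\kappa)\le\ell(\lambda)+\ell(\mu)$. Since $3g-3+p\ge2$, there are two distinct disjoint curves $C_1,C_2$. The multicurves $x=C_1^{\ell(C_2)}$ and $y=C_2^{\ell(C_1)}$ have the same value $d$ of $\ell$.

Order the monoid
$$\Gamma=\{0\}\cup\{(n,j)\in\BZ^2\mid1\le j<n\}$$
lexicographically. Each element has finitely many predecessors. For $t=(n,j)$, call $m_t=x^{n-j}y^j$ {\em special} and give it {\em level} $t$. Give the empty multicurve level $0$. Call every other multicurve $\kappa$ {\em ordinary}, and give it level $(\lceil\ell(\kappa)/d\rceil+2,\,1)$. Each level contains finitely many multicurves. Let $A_{<t}$ be the span of the multicurves of level less than $t$.

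We have $m_sm_t=m_{s+t}$. Suppose next that $\lambda$ is ordinary of level $s=(n,1)$, and that $\mu$ is non-empty of level $t=(n',j)$. Then $\ell(\lambda)\le d(n-2)$ and $\ell(\mu)\le dn'$. So every $\kappa$ occurring in $\lambda\mu$ or $\mu\lambda$ has $\ell(\kappa)\le d(n+n'-2)$, and its level is at most $(n+n',1)<s+t$. Therefore
\begin{equation}\label{eq.level}
\lambda\mu,\ \mu\lambda\in A_{<s+t}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:wild}}
We define finite sets $\cB_t$ by recursion on $t\in\Gamma$, starting from $\cB_0=\{1\}$. For $t\ne0$, write $\cB_{<t}=\bigcup_{s<t}\cB_s$ and put
$$b_t=m_t-N_t\sum_{b\in\cB_{<t}}b,\qquad\cB_t=\{b_t\}\cup\{\kappa+b_t\mid\kappa\text{ ordinary of level }t\},$$
where $N_t\in R_+$ is chosen below. Whatever the choices, $\cB_{<t}$ is a basis of $A_{<t}$, and $\cB=\bigcup_t\cB_t$ is a basis of $\cS$.

There are finitely many pairs $b'\in\cB_{s'}$, $b''\in\cB_{s''}$ with $s',s''\ne0$ and $s'+s''=t$, and all these elements have been defined before step $t$. By \eqref{eq.level}, each such pair satisfies
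$$b'b''=m_t+\sum_{b\in\cB_{<t}}c_b\,b=b_t+\sum_{b\in\cB_{<t}}(N_t+c_b)\,b$$
for some $c_b\in R$ not depending on $N_t$. As $R=R_+-R_+$, we can choose $N_t\in R_+$ so that all the finitely many $N_t+c_b$ lie in $R_+$. Then $\cB$ is positive.

At the first non-zero level $t=(2,1)$ there is no condition, and $b_t=xy-N_t$. Take for $N_t$ a large integer. Then the bracelet expansion of $b_t$ has leading coefficient $1$ and a negative constant term. \qed

\end{document}
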